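\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Oval}{\mathcal{O}}
\newcommand{\Mval}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gen}{\mathsf{g}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lema}{Lemma}[subsection]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\title[Definable groups in ACVF]{Groups definable in algebraically closed valued fields: algebraization and the one-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the one-dimensional groups definable in an algebraically closed valued field, up to a subgroup of finite index. The characteristic is arbitrary, commutativity is not assumed, and no finite subgroup is factored out. In positive residue characteristic the list of Acosta L\'opez and Hils must be enlarged by finite covers of balls, which we determine. We also prove that every definable group, of any dimension and amenable or not, has a type-definable subgroup of small index which maps to an algebraic group with finite kernel.
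\end{abstract}
\maketitle

\section{Introduction}
In \cite{AHi} Acosta L\'opez and Hils, building on the $p$-adic case \cite{Ac}, list the one-dimensional groups definable in an algebraically closed valued field $K$. Their result has three restrictions. The residue characteristic is not $2$ or $3$, the group is commutative, and in positive residue characteristic the group is identified only after division by a finite subgroup. Acosta L\'opez and Hasson \cite{AHa} removed the second restriction when $K$ has characteristic $0$. Here we remove all three.

The classification is Proposition \ref{main}. It says that a one-dimensional definable group $G$ has a smallest definable subgroup of finite index $G^0$, that $G^0$ is commutative, and that $G^0$ is either one of the groups listed in \cite{AHi} or a finite cover of a ball. The second alternative occurs in every positive residue characteristic $p$, so the finite kernel in \cite{AHi} cannot simply be dropped. The covers of a ball correspond to the finite subgroups of a group of characters, for which we give explicit generators. For example, in mixed characteristic the connected covers of $(\Oval,+)$ correspond to the finite subgroups of $\Oval[1/p]/\Mval$.

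The starting point in \cite{AHi} is a theorem of Montenegro, Onshuus and Simon \cite[Theorem 2.19]{MOS}: a definably amenable group has a type-definable subgroup of small index which maps to an algebraic group with finite kernel. For stably dominated groups there is a related result of Hrushovski and Rideau-Kikuchi \cite{HR}. Our second main result, Proposition \ref{algebraization}, shows that in ACVF no amenability is needed, in any dimension. We also show that every definable group has a subgroup of finite index which is linear modulo its centre. This gives commutativity in dimension one. It also removes the linearity hypothesis from the classification of definably simple groups in positive characteristic by Gismatullin, Halupczok and Macpherson \cite{GHM}.

The proof of algebraization begins with a local isomorphism between $G$ and an algebraic group $H$, as in Hrushovski and Pillay \cite{HP}. By counting dimensions we continue it to a definable map from a subgroup of finite index to $H$, which is a homomorphism up to finitely many central errors. The errors define a quasimorphism, and we prove that its homogenization is a homomorphism. This step uses theorems of Steinberg and of Tits and Prasad. The use of the latter for definable groups follows \cite{GHM}.

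In dimension one we follow the outline of \cite{AHi} until the finite kernel has to be understood. To a cyclic cover of a ball we then attach a conductor, which is the radius at which it stops splitting. At that radius the cover is an Artin--Schreier cover of the residue field. We construct enough covers to cancel these leading terms, and conclude by spherical completeness. The conductor is modelled on Kato's refined Swan conductor \cite{Kato}, and the leading terms are described by Serre's duality for the additive group \cite{Serre}. Our two constructions of covers are truncated versions of known ones: pulling back the $p$-adic logarithm, as in Fargues \cite{Fargues}, and the Witt covector logarithm of Fontaine \cite{Fontaine}.

We obtain a list of groups only in dimension one. We give an isomorphism criterion for balls and their covers, but not for the other groups in the list, and we determine all relations between the generating characters only for the additive group in characteristic $0$. Pseudo-local fields are not considered.

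\subsection{Overview of the paper}
Section \ref{prelim} collects what we need on valued fields, elliptic curves and simple algebraic groups. Section \ref{algsec} proves the results valid in all dimensions. Section \ref{subsec} describes the definable subsets of one-dimensional algebraic groups and the finite covers of their balls. Section \ref{mainsec} contains the classification and the isomorphism criterion.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
Throughout, $K$ is a monster model of ACVF, with valuation $v$, value group $\Gamma$, valuation ring $\Oval$, maximal ideal $\Mval$ and residue field $k$. The letters $M,N$ denote small elementary submodels, and $M$ contains the parameters of the objects under discussion. A definable set is a subset of some $K^m$ definable with parameters. Sets in $K^{eq}$ are called interpretable. Algebraic groups over $K$ are identified with their $K$-points. A definable or interpretable group is \emph{connected} if it has no proper definable subgroup of finite index.

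We write $B_r=\{x\mid v(x)\geq r\}$ and $B_r^-=\{x\mid v(x)>r\}$, and $U_r=1+B_r$, $U_r^-=1+B_r^-$. For $\gamma>0$, the convex subgroup of $\Gamma$ generated by $\gamma$ is $O(\gamma)$, its largest proper convex subgroup is $o(\gamma)$, and $C(\gamma)=O(\gamma)/\Z\gamma$.

\subsection{Valued fields}
We use the following standard facts, see \cite{HHM}. ACVF eliminates quantifiers and is NIP. The residue field is a stably embedded pure field and $\Gamma$ is a stably embedded pure ordered group. On $K$, model-theoretic and field-theoretic algebraic closure agree. The resulting dimension is additive, is definable in families, and equals the dimension of the Zariski closure. A definable subset of $K$ is a finite union of Swiss cheeses \cite{Holly}.

A sentence which holds in the algebraic closure of every non-archimedean local field holds in $K$. We refer to this as \emph{transfer}.

\begin{lema}\label{finite-to-one}
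An interpretable set with a finite-to-one definable map to a definable set is in definable bijection with a definable set.
\end{lema}
\begin{proof}
Let $e\in\acl^{eq}(Mx)$ with $x$ a tuple from $K$. Since $M(x)^{alg}$ is a model, $e\in\dcl^{eq}(y)$ for a tuple $y$ from it. The finite set of conjugates of $y$ over $Mxe$ is coded by a tuple from $K$, which is interdefinable with $e$ over $Mx$. Now apply compactness.
\end{proof}

Quotients of definable groups by finite normal subgroups are also definable, because finite sets are coded.

For a tuple $u$ from $N\supset M$, let $\mu(u)$ be the set of realizations of $\tp(u/M)$ which lie in every $N$-definable neighbourhood of $u$.

\begin{lema}\label{infinitesimal}
\begin{enumerate}
\item $\mu(u)$ contains a neighbourhood of $u$ in its Zariski locus over $M$. If $u,w$ are algebraically independent over $M$, then $\mu(u,w)=\mu(u)\times\mu(w)$.
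\item If $w\in\acl(Mu)$, the projection $\mu(u,w)\to\mu(u)$ is bijective. In particular $h(\mu(u))\subset\mu(h(u))$ for every $M$-definable function $h$.
\end{enumerate}
\end{lema}
\begin{proof}
A polynomial over $M$ either vanishes on the locus or has constant valuation near $u$. By quantifier elimination, $\mu(u)$ therefore consists of all the points of the locus which lie in every $N$-definable neighbourhood of $u$. This gives (1). In (2), the projection between the loci is generically composed of an \'etale map and a finite purely inseparable map. Both are local homeomorphisms on $K$-points.
\end{proof}

\subsection{One-dimensional algebraic groups}\label{onedim}
The letter $A$ denotes $\Ga$, $\Gm$ or an elliptic curve $E$, written additively. These are all the connected one-dimensional algebraic groups over $K$.

If $v(j(E))\geq0$ we fix a Weierstrass equation over $\Oval$ with unit discriminant. It exists by \cite[Proposition VII.5.5]{Sil} and transfer. If $v(j(E))<0$ we fix the equation given by the next lemma. In both cases $E_0$ is the subgroup of points with nonsingular reduction.

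\begin{lema}\label{tate}
Suppose $\delta=-v(j(E))>0$. Then $E$ has an equation $y^2+xy=x^3+a_4x+a_6$ with $a_4,a_6\in\Mval$ for which the following holds. Put $\tau=0$ on $E_0$, and outside $E_0$ put
\[\tau(x,y)=\begin{cases}v(x+y)&\text{if }v(x+y)\leq v(y),\\ -v(y)&\text{otherwise.}\end{cases}\]
Then $\tau:E\to C(\delta)$ is a surjective homomorphism with kernel $E_0$. If $\tau(x,y)$ is the class of $t$ with $0<|t|<\delta/2$, then $v(x)=|t|$.
\end{lema}
\begin{proof}
The statement is first order, so we may work in the algebraic closure of a local field. By Tate's theorem \cite{Tate}, which holds in all characteristics, $E$ is isomorphic to a Tate curve $E_q$ with $v(q)=\delta$. This curve has an equation of the stated form, and $K^\times/q^\Z\cong E_q$ via
\[X=\sum_{n\in\Z}\frac{q^nu}{(1-q^nu)^2}-2s,\qquad Y=\sum_{n\in\Z}\frac{(q^nu)^2}{(1-q^nu)^3}+s,\qquad s=\sum_{n\geq1}\frac{nq^n}{1-q^n}.\]
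Units $u\neq1$ have $v(X)\leq0$, so they map into $E_0$. If $0<v(u)\leq\delta/2$, then $X\equiv u+q/u$ and $Y\equiv-q/u$ modulo $B^-_{v(u)}$. The point is then outside $E_0$, and $v(X+Y)=v(u)\leq v(Y)$, with equality only if $v(u)=\delta/2$. Inverting $u$ exchanges $Y$ and $-X-Y$. Hence $\tau$ corresponds to $v(u)$ modulo $\delta$.
\end{proof}

For $A=\Gm$ put $A_0=\Oval^\times$ and $\tau=v$. For $A\neq\Ga$, let $A_0^-$ be the kernel of reduction on $A_0$. The quotient $\tilde A=A_0/A_0^-$ is $k^\times$ or an elliptic curve over $k$. The function $z=x-1$ on $\Gm$, or $z=-x/y$ on $E$, is a bijection $A_0^-\to\Mval$. Let $F$ be the formal group law in this coordinate, and $F_n$ its truncation to degree at most $n$. By \cite[Section IV.1, Proposition VII.2.2]{Sil} and transfer, for $P,P'\in A_0^-$ we have $v(z(P-P'))=v(z(P)-z(P'))$ and
\begin{equation}\label{formal}
z(P+P')\equiv F_n(z(P),z(P'))\mod (z(P),z(P'))^{n+1}\Oval.
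\end{equation}
The \emph{balls} of $A$ are the subgroups $A_0^-$, $A_r=z^{-1}(B_r)$ and $A_r^-=z^{-1}(B_r^-)$ for $r>0$. For $A=\Ga$ we take $z=x$, and the balls are $K$, $A_r=B_r$ and $A_r^-=B_r^-$ for all $r\in\Gamma$. In every case $z$ maps cosets of balls onto balls in the usual sense, and induces $A_r/A_r^-\cong B_r/B_r^-\cong(k,+)$.

If $A=\Gm$, put $A^\sharp=K^\times$ and $t=v$. If $A=E$ is as in Lemma \ref{tate}, put
\[A^\sharp=\{(P,t)\in E\times O(\delta)\mid \tau(P)=t\bmod\delta\}.\]
In both cases $t$ is a homomorphism on $A^\sharp$ with kernel $A_0$. For $b\in A^\sharp$ with $t(b)>0$, let $O_A(b)=t^{-1}O(t(b))$ and $H_A(b)=O_A(b)/\Z b$. Using the fundamental domain $0\leq t<t(b)$ and Lemma \ref{finite-to-one}, we regard $H_A(b)$ as a definable group.

\begin{defi}
The \emph{basic groups} are the balls of the groups $A$, the groups $A_0$, the group $K^\times$, and the groups $H_A(b)$.
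\end{defi}
This is the list of \cite{AHi}, now defined in every characteristic and without analytic functions.

\subsection{Quasimorphisms and simple groups}
A map $\beta$ from a group to $\R^r$ is a \emph{quasimorphism} if $|\beta(xy)-\beta(x)-\beta(y)|$ is bounded by a constant $C$. The limit $\theta(x)=\lim\beta(x^m)/m$ then exists and satisfies $|\theta-\beta|\leq C$. It is a \emph{homogeneous} quasimorphism, that is, $\theta(x^m)=m\theta(x)$ for $m\in\Z$. Homogeneous quasimorphisms are invariant under conjugation and are homomorphisms on solvable subgroups, and a bounded one is zero. See \cite[Chapter 2]{Cal}.

\begin{lema}\label{simple}
Let $S$ be a product of simple adjoint groups over $K$. Call a subset bounded if its matrix entries in the adjoint representation have valuations bounded below.
\begin{enumerate}
\item If $S$ is simple, every proper open definable subgroup is bounded.
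\item A bounded open definable subgroup $Q$ of $S$ has a left invariant finitely additive probability measure on its definable subsets.
\item Suppose $S$ is simple, and $S^*\to S$ is an abstract central extension in which lifts of commuting elements commute. Then every homogeneous quasimorphism on $S^*$ is a homomorphism.
\end{enumerate}
\end{lema}
\begin{proof}
(1) Over an algebraically closed field with a nontrivial real valuation, this holds for all proper open subgroups by the theorem of Tits proved in \cite{Prasad}. For each definable family of subgroups the statement is first order, so transfer applies.

(2) Suppose first that $K$ is the algebraic closure of a local field. For each finite extension $K_1$ of that field, $Q\cap S(K_1)$ is a compact group. Definable sets meet it in Borel sets, by quantifier elimination. Take the limit of the normalized Haar measures along an ultrafilter containing all tails of the directed set of fields $K_1$. The limit is invariant under $Q$. In general, by transfer, $(K,Q)$ is elementarily equivalent to an ultraproduct of such examples. The existence of an invariant measure passes to ultraproducts, and depends only on the theory \cite[Section 5]{HPP}.

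(3) Let $S'$ be the simply connected cover of $S$. By Steinberg \cite[Sections 6 and 7]{St}, the kernel of the universal central extension of the abstract group $S'$ is generated by the symbols $h_\alpha(a)h_\alpha(b)h_\alpha(ab)^{-1}$, and for $b=c^2$ this symbol is the commutator of $h_\alpha(a)$ and $h_\alpha(c)$. These two elements commute in $S$, and every $b$ is a square. So the symbols map to $1$ in $S^*$, and $S'\to S$ lifts to a homomorphism $\sigma:S'\to S^*$.

Let $\theta$ be a homogeneous quasimorphism on $S^*$. A root element of $S'$ is conjugate to its square or has order $2$, so $\theta\sigma$ vanishes on it. Every element of $S'$ is a product of a bounded number of root elements. Thus $\theta\sigma$ is bounded, hence zero. It follows that $\theta(\sigma(x)c)=\theta(c)$ for central $c$, and so $\theta$ is a homomorphism.
\end{proof}

\section{Algebraization of definable groups}\label{algsec}
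In this section $G$ is a definable group of dimension $n$. A definable subgroup of an $n$-dimensional group is \emph{large} if it has dimension $n$. The intersection of two large subgroups $U,U'$ is large, because the fibres of the product map on $U\times U'$ have the dimension of $U\cap U'$.

\subsection{The local isomorphism}
The next lemma is the ACVF version of \cite[Theorem A]{HP}.

\begin{lema}\label{local}
There are a connected algebraic group $H$ of dimension $n$ and a definable isomorphism $\phi:U\to V$ from a large subgroup of $G$ onto an open subgroup of $H$. The group $U$ can be chosen to avoid any given finite subset of $G\setminus\{1\}$.
\end{lema}
\begin{proof}
By the group configuration theorem in the form \cite[Proposition 3.1]{HP}, after enlarging $M$ there are $H$, independent generics $a,b\in G$ and independent generics $a',b'\in H$, such that $a,b,ab$ are interalgebraic over $M$ with $a',b',a'b'$ respectively. In $G\times H$ put $\alpha=(a,a')$, $\beta=(b,b')$ and $\gamma=\alpha\beta$. Any two of these are independent. By Lemma \ref{infinitesimal},
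\[\mu(\alpha)\mu(\beta)\subset\mu(\gamma),\qquad \mu(\alpha)^{-1}\mu(\gamma)\subset\mu(\beta),\qquad \mu(\gamma)\mu(\beta)^{-1}\subset\mu(\alpha).\]
So $xy^{-1}w=x(y^{-1}(w\beta))\beta^{-1}\in\mu(\alpha)$ for all $x,y,w\in\mu(\alpha)$. Hence $\alpha^{-1}\mu(\alpha)$ is a type-definable subgroup. By the same lemma it projects injectively to both factors, and its image in $H$ contains a neighbourhood of $1$.

In local coordinates at $1$, the group law of $H$ is $x+y$ up to terms of order two, so all sufficiently small polydiscs are subgroups. Let $V$ be one of them. Over $V$ our subgroup is the type-definable graph of a function with definable domain, so it is definable. Shrinking $V$ gives the last assertion.
\end{proof}

\subsection{Continuation to a subgroup of finite index}
\begin{prop}\label{quasi}
There are a definable subgroup $G_1\leq G$ of finite index, a connected algebraic group $H$ of dimension $n$, a central subgroup $\Lambda\cong\Z^r$ of $H$, and a definable map $f:G_1\to H$ with finite fibres, such that
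\[\{f(x)f(y)f(xy)^{-1}\mid x,y\in G_1\}\]
is a finite subset of $\Lambda$. The map $f$ induces a definable embedding of $G_1/Z(G_1)$ into the linear algebraic group $H/Z(H)$.
\end{prop}
\begin{proof}
The finite conjugacy classes of $G$ have bounded size. By the Baldwin--Saxl lemma \cite[Theorem 2.13]{Simon}, the centralizer of their union is definable of finite index. Replacing $G$ by it, we may assume that every element with finitely many conjugates is central. Let $\Delta\leq G\times H$ be the graph of $\phi:U\to V$ from Lemma \ref{local}.

\emph{Step 1. There is a definable $D\subset G\times H$ with $D\Delta=D$ and $\dim D\leq n$ which projects onto $G$.}

For an $M$-definable $W\subset G\times H$ with finite fibres over $G$, put
\[D_W=\{d\in G\times H\mid\dim(d\Delta\cap W)=n\}.\]
Then $D_W\Delta=D_W$. Counting the pairs $(d,w)$ with $d\in D_W$ and $w\in d\Delta\cap W$ gives $\dim D_W+n\leq\dim W+n$, so $\dim D_W\leq n$. Every left coset of $U$ contains an element generic over $M$. By compactness it is therefore enough to show that each generic $g_1\in G$ lies in the projection of some $D_W$.

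Take independent generics $u_0,u_2\in U$ over $Mg_1$, and put $g_0=g_1u_0$, $g_2=g_1u_2$. Then $g_0,g_1,g_2$ are independent over $M$. For $i=1,2$ let $h_i=\phi(g_0^{-1}g_i)$, so that $h_2=h_1\phi(u_2)$. Choose ring formulas $\psi_i(x,y,w)$ over $M$, true of $(g_0,g_i,h_i)$, with finitely many solutions $w$ for all $x,y$. Then $g_0$ satisfies the ring formula
\[\exists w_1,w_2\in H\ \big(\psi_1(x,g_1,w_1)\wedge\psi_2(x,g_2,w_2)\wedge w_2=w_1\phi(u_2)\big).\]
Its parameters lie in $M(g_1,g_2)^{alg}$, which is independent from $g_0$ over the algebraically closed field $M$. So the formula also holds of a tuple $m$ from $M$, with witnesses $w_1,w_2$. Let $W$ be defined in $G\times H$ by $\psi_2(m,y,w)$, and let $d=(g_1,w_1)$. Then $d\in\acl(Mg_1)$ and $d\cdot(u_2,\phi(u_2))\in W$. Since $u_2$ is generic over $Md$, we get $d\in D_W$.

\emph{Step 2. The set $D$ meets only finitely many left cosets of the definable subgroup}
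\[\mathcal N=\{d\in G\times H\mid\dim(\Delta\cap d\Delta d^{-1})=n\}.\]

For $d\in G\times H$, the group $d\Delta d^{-1}\cap(U\times H)$ is large in $d\Delta d^{-1}$. Map it into $H\times H$ by $\phi\times\mathrm{id}$, and let $T_d$ be the identity component of the Zariski closure of the image. Then $T_d$ has dimension $n$ and depends only on $d\Delta$. If $T_d=T_{d'}$, the two images meet this group in large subgroups. So $d\Delta d^{-1}\cap d'\Delta d'^{-1}$ has dimension $n$, which means $d\mathcal N=d'\mathcal N$.

Let $d\in D$, and let $d',d''$ be independent generics of $d\Delta$ over $Md$. As $\dim D\leq n$, they are independent over $M$. The field of definition of $T_d$ lies in $\acl(Md')\cap\acl(Md'')=M$. Hence $D$ meets only a small number of cosets of $\mathcal N$, and by compactness finitely many.

\emph{Step 3. Construction of $f$.}

By Step 2, the projection $G_1$ of $\mathcal N$ has finite index in $G$. Each left coset of $\mathcal N$ lying over $G_1$ can be moved onto $\mathcal N$ by left translation by an element of $\{1\}\times H$. Doing this to the finitely many pieces of $D$ over $G_1$, we obtain a definable $D_1\subset\mathcal N$ with $D_1\Delta=D_1$ and $\dim D_1\leq n$ which projects onto $G_1$.

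Call a definable $Y\subset\mathcal N$ \emph{thin} if $\dim Y\leq n$ and each $y\in Y$ satisfies $y\Delta'\subset Y$ for some large $\Delta'\leq\Delta$. Since $y\in\mathcal N$, it is equivalent to ask that $\Delta'y\subset Y$ for some large $\Delta'$. Thin sets are closed under finite unions and inverses. They are also closed under products: the identity $yy'=(yx)(x^{-1}y')$, for $x$ in a large subgroup of $\Delta$, shows that the fibres of $Y\times Y'\to YY'$ have dimension at least $n$.

A thin set $Y$ has finite fibres over both $G$ and $H$. Indeed, if $Y_0$ is such a fibre, then $Y_0\times\Delta$ injects into the thin set $Y\Delta$.

Let $Y=D_1\cup D_1^{-1}\cup\Delta$. All the powers $Y^m$ are thin. Let $\{1\}\times\Lambda$ be the kernel of the projection $\bigcup_mY^m\to G_1$. An element of $\Lambda$ centralizes a large subgroup of $V$, which is Zariski dense in $H$. So $\Lambda$ is central. If $\Lambda_0$ is the group generated by the finite set $\Lambda\cap Y^3$, then $Y^2\subset Y\Lambda_0$. Hence $Y^m\subset Y\Lambda_0$ for all $m$, and $\Lambda=\Lambda_0$.

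Dividing $H$ by the finite torsion subgroup of $\Lambda$, we may assume that $\Lambda\cong\Z^r$. The sets $Y^m$ still have finite fibres over both factors. Order $\Lambda$ lexicographically. Two elements of the fibre of $Y$ over $g\in G_1$ differ by an element of the finite set $\Lambda\cap Y^2$, so the least element $f(g)$ of this fibre is a definable function of $g$. It has finite fibres, and $f(x)f(y)f(xy)^{-1}\in\Lambda\cap Y^3$.

Finally, $f(xgx^{-1})$ and $f(x)f(g)f(x)^{-1}$ differ by an element of the finite set $\Lambda\cap Y^4$, and $f(G_1)$ is Zariski dense. So $g$ has finitely many conjugates in $G_1$ if and only if $f(g)$ has finitely many conjugates in $H$. That is, $g$ is central if and only if $f(g)$ is central. The group $H/Z(H)$ is linear by \cite[Theorem 13]{Ros}.
\end{proof}

\begin{coro}
Let $G$ be an infinite non-abelian definable group with no proper infinite definable normal subgroup. Then $G/Z(G)$ is definably isomorphic to a simple algebraic group over $K$.
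\end{coro}
\begin{proof}
The group $G$ is connected and has finite centre. So $G/Z(G)$ is centreless, satisfies the same hypotheses, and is linear by Proposition \ref{quasi}. For such linear groups, and for all such groups in characteristic $0$, the statement is the main theorem of \cite{GHM}.
\end{proof}

\subsection{Removing the central errors}
\begin{prop}\label{algebraization}
Let $G$ be any definable group, and let $G_1,H,r$ be as in Proposition \ref{quasi}. There is a homomorphism $G_1\to(\R/\Z)^r$ whose kernel $T$ is type-definable and admits a type-definable homomorphism $T\to H$ with finite kernel.
\end{prop}
\begin{proof}
Let $\tilde G=\{(g,\lambda f(g))\mid g\in G_1,\ \lambda\in\Lambda\}$. This is a subgroup of $G_1\times H$ and a central extension of $G_1$ by $\Lambda=\Z^r$. The map $\beta(g,\lambda f(g))=\lambda$ is a quasimorphism, with some constant $C$. Its homogenization $\theta:\tilde G\to\R^r$ is the identity on $\Lambda$. Suppose we know that $\theta$ is a homomorphism. Then it induces $G_1\to\R^r/\Z^r$, and
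\[\ker\theta=\{x\in\tilde G\mid|\beta(x^m)|\leq C\text{ for all }m\geq1\}\]
is type-definable. It projects isomorphically onto the kernel $T$ of the induced map, and it has finite fibres over $H$. This is the proposition.

It remains to prove that $\theta$ is a homomorphism. There is a surjection $H\to S=S_1\times\dots\times S_l$ with solvable kernel, where the $S_i$ are simple adjoint groups. The kernel of $\tilde G\to H$ is central by Proposition \ref{quasi}, so the kernel $R$ of $\tilde G\to S$ is solvable. If $S$ is trivial, as it is for $n=1$, we are done.

In general, the image $\bar G$ of $\tilde G$ in $S$ is definable of dimension $\dim S$, hence open. If its projection to $S_i$ is unbounded, that projection is $S_i$ by Lemma \ref{simple}(1). In that case $\bar G\cap S_i$ is a nontrivial normal subgroup of $S_i$, so it equals $S_i$. Thus $\bar G$ is the direct product of some of the $S_i$ and of a bounded open subgroup $Q$ of the product of the others.

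If $x,y\in\tilde G$ have commuting images in $\bar G$, then $\theta$ is a homomorphism on the solvable group $\langle x,y\rangle R$. It follows that $\theta$ factors through $G^*=\tilde G/(R\cap\ker\theta)$, that $G^*$ is a central extension of $\bar G$, and that lifts of commuting elements of $\bar G$ commute in $G^*$. In particular the preimages in $G^*$ of the factors of $\bar G$ commute with each other, and it suffices to show that $\theta$ is a homomorphism on each of them. For the factors $S_i$ this is Lemma \ref{simple}(3).

For $Q$, put $\omega(x,y)=\theta(xy)-\theta(x)-\theta(y)$. This bounded function depends only on the images of $x$ and $y$ in $\bar G$. Since $|\theta(x)-\beta(x^m)/m|\leq C/m$, it is a uniform limit of definable functions with finite range on $G_1^2$. Taking coordinatewise maxima over fibres, the same holds on $\bar G^2$. So we can integrate it against the measure of Lemma \ref{simple}(2). Put $\epsilon(x)=\int_Q\omega(x,w)\,dw$. Integrating the identity
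\[\omega(x,y)+\omega(xy,w)=\omega(y,w)+\omega(x,yw)\]
over $w$ gives $\omega(x,y)=\epsilon(x)+\epsilon(y)-\epsilon(xy)$. So $\theta+\epsilon$ is a homomorphism on the preimage of $Q$. Then $\epsilon$ is homogeneous and bounded, hence zero.
\end{proof}

\section{Subgroups and covers of one-dimensional algebraic groups}\label{subsec}
\subsection{Definable subsets}
The \emph{standard subsets} of $A$ are $\{0\}$, the balls, $A_0$, the group $K^\times$ if $A=\Gm$, and, when $\tau$ is defined, the sets $S_\gamma=\tau^{-1}[-\gamma,\gamma]$ for $\gamma>0$. In the elliptic case we require $\gamma\leq\delta/4$. The standard subsets are linearly ordered by inclusion. The proof of the next lemma is a version of the opaqueness argument of \cite{AHi}.

\begin{lema}\label{standard}
For every nonempty definable $X\subset A$ there is a standard set $S\subset X-X$ such that finitely many translates of $S$ cover $X$.
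\end{lema}
\begin{proof}
The property is preserved by translations and finite unions.

Suppose $A=\Ga$ or $X\subset A_0^-$. We may assume that $X$ is a point or a coset of a ball $S$ with finitely many points and cosets of smaller balls removed. In the second case $X\cap(X+s)\neq\emptyset$ for all $s\in S$, because finitely many such cosets do not cover $S$. So $S$ works.

Suppose $X\subset A_0$. All points of $A_0$ whose reduction is not rational over the residue field $k_M$ of $M$ have the same type over $M$. Indeed, their $x$-coordinate induces the Gauss valuation on $M(x)$. In the elliptic case this valuation extends uniquely to $M(x,y)$, because the reduced Weierstrass equation is irreducible over $k_M(\bar x)$. Hence $X$ or $A_0\setminus X$ has finite image in $\tilde A$. In the first case we reduce to $X\subset A_0^-$. In the second, $S=A_0$ works.

For general $X$, we claim that $\tau(P)=\tau(P')$ implies $\tp(P/M)=\tp(P'/M)$ whenever this common value is not defined over $M$. This is clear for $\Gm$. For $E$, Lemma \ref{tate} gives $v(x(P))=v(x(P'))\notin\Gamma(M)$. So some automorphism over $M$ sends $x(P)$ to $x(P')$. It sends $P$ to $\pm P'$. It also fixes $v(x(P))$, hence $\tau(P)$, and $\tau(P)\neq-\tau(P)$. So it sends $P$ to $P'$.

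By the claim, $\tau(X)\cap\tau(A\setminus X)$ is finite. By o-minimality, $X$ is a finite union of subsets of cosets of $A_0$, which we have treated, and of preimages of open intervals. For an unbounded interval take $S=K^\times$. For an interval of length $l$ take $S=S_{l/4}$.
\end{proof}

\begin{lema}\label{basic-properties}
\begin{enumerate}
\item Basic groups are connected. An infinite connected definable subgroup of a ball is a ball.
\item If $m$ is invertible in $k$, multiplication by $m$ is bijective on every ball.
\item The basic groups other than balls, and the groups $A_0^-$ for $A\neq\Ga$, are divisible. Their $m$-torsion has order at most $m^3$.
\end{enumerate}
\end{lema}
\begin{proof}
By Lemma \ref{standard}, a definable subgroup of a ball, of $A_0$ or of $K^\times$ contains a standard subgroup of finite index. A standard subgroup has infinite index in every larger one. This proves (1) except for $H_A(b)$, for which it follows from (3).

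In (2) we have $v(z(mP))=v(z(P))$. So multiplication by $m$ is injective, and its image is a ball on which $v\circ z$ takes the same values.

For (3), the group $A\neq\Ga$ is divisible with $m$-torsion of order at most $m^2$. The quotients $A/A_0$ and $A_0/A_0^-$ have finite $m$-torsion. By the snake lemma and connectedness, $A_0$ and then $A_0^-$ are $m$-divisible. Finally, $H_A(b)$ is an extension of $C(t(b))$ by $A_0$.
\end{proof}

The next proposition is the compactness step of \cite{Ac} and \cite{AHi}.

\begin{prop}\label{embedding}
Let $G$ be an infinite commutative definable group and $T\leq G$ a type-definable subgroup of small index. Suppose there is an injective type-definable homomorphism $\phi:T\to A$. Then $G$ has a definable subgroup of finite index which is definably isomorphic to a basic group.
\end{prop}
\begin{proof}
By compactness, $\phi^{-1}$ extends to a definable injection $\psi:Y\to G$ with $\psi(x+y)=\psi(x)+\psi(y)$ whenever $x,y,x+y\in Y$. Choose a symmetric definable $X\supset\phi(T)$ with $X+X+X+X\subset Y$, and let $S$ be given by Lemma \ref{standard}. Then $X\subset X_0+S+S$ for a finite $X_0\subset X$, so $T\subset\psi(X_0)+\psi(S)+\psi(S)$. Hence the group $G'$ generated by $\psi(S)$ has finite index. Both $G'$ and its complement are countable unions of definable sets. So $G'$ is definable, and is a sum of finitely many copies of $\psi(S)$. If $S$ is a group we are done.

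Otherwise $S=S_\gamma$, and we identify it with $\{|t|\leq\gamma\}\subset A^\sharp$. It generates $\mathcal U=t^{-1}O(\gamma)$. Suppose $x_1+\dots+x_m=0$ in $\mathcal U$, with $x_i\in S$ and $m\geq2$. Two of the terms satisfy $t(x_i)\leq0\leq t(x_j)$, and their sum is in $S$. By induction, $\sum\psi(x_i)=0$. So $\psi|_S$ extends to a surjective homomorphism $\mathcal U\to G'$, definable on each set $\{|t|\leq m\gamma\}$.

The kernel meets $S$ trivially, so $t$ embeds it discretely in $O(\gamma)/o(\gamma)\subset\R$. It is nonzero, because one of the sets $\{|t|\leq m\gamma\}$ already maps onto $G'$. Thus it is $\Z b$ for some $b$ with $t(b)>\gamma$, and $G'\cong H_A(b)$.
\end{proof}

\begin{coro}\label{quotient}
The quotient of a basic group $B$ by a finite subgroup $L$ is definably isomorphic to a basic group.
\end{coro}
\begin{proof}
The group $B$ has a type-definable subgroup $T$ of small index which embeds in $A$, namely $B$ itself or $t^{-1}o(t(b))$. Then $T/(T\cap L)$ embeds in the algebraic group $A/(T\cap L)$, and $B/L$ is connected.
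\end{proof}

\subsection{Characters of a ball}
In the rest of Section \ref{subsec}, $k$ has characteristic $p>0$. For a connected commutative interpretable group $B$, let $\Ext(B,\Z/p^n)$ be the group of interpretable commutative extensions of $B$ by $\Z/p^n$, up to definable equivalence. Put
\[B^\vee=\varinjlim_n\Ext(B,\Z/p^n).\]
The transition maps are injective, because $B$ is connected. We call the elements of $B^\vee$ \emph{characters}. If $B$ is definable, so are the extensions, by Lemma \ref{finite-to-one}.

A \emph{$p$-cover} of $B$ is a definable surjection $G\to B$ of connected commutative groups whose kernel $L$ is a finite $p$-group. The usual exact sequence for $\Ext$ identifies $\Hom(L,\mathbb Q_p/\Z_p)$ with the finite group $X(G)=\ker(B^\vee\to G^\vee)$.

Every $p$-cover is a fibre product over $B$ of cyclic ones. So $G\to B$ factors through another $p$-cover $G'\to B$ if and only if $X(G')\subset X(G)$. Conversely, given a finite subgroup $X\leq B^\vee$, take extensions representing generators of $X$, and let $B^X$ be the connected component of their fibre product. Then $X(B^X)=X$. Thus $X\mapsto B^X$ is a bijection between the finite subgroups of $B^\vee$ and the $p$-covers of $B$ up to isomorphism over $B$.

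From now on $B$ is a ball of $A$. For a ball $C$, let $\gen_C$ be its global generic type, which concentrates on $C$ and on no coset of a smaller ball. This type is definable and invariant under translation by $C$.

\begin{lema}\label{split}
Let $\pi:G\to B$, with kernel $L$, represent $\chi\in B^\vee$, and let $C\subset B$ be a ball. Suppose these are defined over $N$ and $x\models\gen_C|N$. The following are equivalent:
\begin{enumerate}
\item $\chi|_C=0$;
\item $\pi^{-1}(x)\subset\dcl(Nx)$;
\item exactly $|L|$ global types on $G$ lie above $\gen_C$.
\end{enumerate}
\end{lema}
\begin{proof}
A splitting over $C$ is unique, so it is $N$-definable. Hence (1) implies (2). The group $L$ acts transitively on the types above $\gen_C$. It acts freely if and only if $\pi$ has a definable section $s$ on some set in $\gen_C$. So (2) implies (3). Given such a section, the elements $h\in\pi^{-1}(C)$ with $s(y+\pi h)=s(y)+h$ for $y\models\gen_C$ form a definable complement to $L$. So (3) implies (1).
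\end{proof}

\begin{prop}\label{conductor}
For every nonzero $\chi\in B^\vee$ there is a unique $c\in\Gamma$ such that $A_c\subset B$, $\chi|_{A_c}\neq0$ and $\chi|_{A_c^-}=0$. We call $c$ the \emph{conductor} of $\chi$.
\end{prop}
\begin{proof}
Let $\pi:G\to B$ represent $\chi$, with kernel $L$. Let $J$ be the set of $s$ with $A_s\subset B$ and $\chi|_{A_s}=0$. It is closed upwards. By Lemma \ref{local}, $G$ has an infinite definable subgroup meeting $L$ trivially. Its image contains a ball, so $J\neq\emptyset$.

The set $J$ is definable. Indeed, $G$ lies in an algebraic curve, and the types above $\gen_{A_s}$ are stably dominated because $\gen_{A_s}$ is. By Hrushovski and Loeser \cite[Theorem 7.1.1]{HL}, the stably dominated types on a curve form an iso-definable set: they are listed without repetition by a uniformly definable family. A type lies above $\gen_{A_s}$ if it concentrates on $\pi^{-1}(A_s)$ and on the preimage of no coset of $A_s^-$. So Lemma \ref{split}(3) is a definable condition on $s$.

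If $\chi$ vanishes on every $A_s$ contained in a ball $C$, then $\chi|_C=0$. This is because the unique splitting over $A_{v(z(x))}$ is definable from $x$ over the parameters, so Lemma \ref{split}(2) holds. By o-minimality, two cases remain. Either $J=(c,\infty)$ with $A_c\subset B$, and we are done, or $J=[c,\infty)$ and $A_s\subset B$ for some $s<c$. We exclude the second case. We may assume $c,s\in\Gamma(M)$.

Let $x_0\models\gen_{A_s}|M$, and let $N\supset M$ contain $x_0$. Choose $\epsilon>0$ smaller than every positive element of $\Gamma(N)$, and put $\gamma=c-\epsilon$. Let $y\models\gen_{A_\gamma}|N'$, where $N'\supset N$ and $\gamma\in\Gamma(N')$. Put $x=x_0+y$.

The field $\Omega=N(y)^{alg}$ has value group $\Gamma(N)\oplus\mathbb Q\epsilon$. Let $v^*$ be the coarsening of $v$ on $\Omega$ by the convex subgroup $\mathbb Q\epsilon$. Then $(\Omega,v^*)$ is another elementary extension of $N$, and in it $y$ belongs to $A_c$.

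Since $y\in A_s^-$, the point $x$ realizes $\gen_{A_s}|M$. So $\Omega_0=M(x)^{alg}$ has value group $\Gamma(M)$, and $v$ and $v^*$ agree on it. By model completeness, the finite set $\pi^{-1}(x)\subset\Omega_0$ is the same in $(\Omega,v)$ and in $(\Omega,v^*)$.

In $(\Omega,v^*)$ this set is $\pi^{-1}(x_0)+\sigma(y)$, where $\sigma$ is the splitting over $A_c$. So it is fixed pointwise by the automorphisms of $(\Omega,v^*)$ over $Ny$. Every automorphism of $(\Omega,v)$ over $Ny$ preserves $v^*$. Hence in $K$ we have $\pi^{-1}(x)\subset\dcl(Ny)$, and therefore $\pi^{-1}(y)\subset\dcl(Ny)$. By Lemma \ref{split}, $\gamma\in J$. This contradicts $\gamma<c$.
\end{proof}

For $\alpha\in k$, let $\langle\alpha\rangle\in(k,+)^\vee$ be the class of the Artin--Schreier extension $\{(\xi,y)\mid y^p-y=\alpha\xi\}$. Let $\gr_c$ be the kernel of the restriction map $A_c^\vee\to(A_c^-)^\vee$.

\begin{lema}\label{graded}
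The group $\gr_c$ consists of the pullbacks of the classes $\langle\alpha\rangle$ along $A_c\to A_c/A_c^-\cong k$. Pullback by a nonzero additive polynomial maps $\{\langle\alpha\rangle\mid\alpha\in k\}$ onto itself.
\end{lema}
\begin{proof}
Dividing an element of $\gr_c$ by its splitting over $A_c^-$ gives an interpretable extension of $k$ by $\Z/p^n$. A set with a finite-to-one map to $k$ is $k$-internal \cite[Lemma 2.6.2]{HHM}. So this extension is definably an algebraic group over $k$.

Its identity component is isomorphic to $(k,+)$, so it meets $\Z/p^n$ in a group of order $1$ or $p$. In the first case the class is zero. In the second, choose a coordinate $y$ in which the standard generator of this group is $1$. The projection is $y^p-y$ followed by a definable automorphism of $(k,+)$, so it is $\xi=\beta(y^p-y)^{p^i}$ with $i\in\Z$. Replacing $y$ by $y^{p^i}$, we obtain $\langle1/\beta\rangle$.

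The pullback of $\langle\alpha\rangle$ by $\sum\beta_i\xi^{p^i}$ is $\langle\sum(\alpha\beta_i)^{1/p^i}\rangle$. The sum is a nonconstant polynomial in a $p$-power root of $\alpha$, so it takes every value.
\end{proof}

\begin{lema}\label{approximation}
Let $C$ be a ball containing $A_{c_0}$, and let $\eta:I\to\Gamma$ be definable and strictly decreasing, where $I=\{c\leq c_0\mid A_c\subset C\}$. Let $(\chi_u)_{v(u)\geq\eta(c_0)}$ be a definable family of characters of $C$, additive in $u$. Suppose that for every $c\in I$,
\[\{\chi_u|_{A_c}\mid v(u)\geq\eta(c)\}=\gr_c.\]
Then every $\chi\in C^\vee$ which vanishes on $A_{c_0}^-$ is one of the $\chi_u$.
\end{lema}
\begin{proof}
Suppose not, and take $M$ spherically complete. For $u\in B_{\eta(c_0)}(M)$, the character $\chi-\chi_u$ has a conductor $c(u)\in I\cap\Gamma(M)$. Put $\mathcal B(u)=u+B_{\eta(c(u))}(M)$. If $u'\in\mathcal B(u)$, then $\chi_{u'-u}$ vanishes on $A^-_{c(u)}$. So $c(u')\leq c(u)$ and $\mathcal B(u')\subset\mathcal B(u)$. By spherical completeness and Zorn's lemma, some $\mathcal B(u)$ is minimal.

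By hypothesis there is $u'\in u+B_{\eta(c(u))}$ such that $\chi-\chi_{u'}$ splits over $A_{c(u)}$. Once a formula for the splitting is fixed, this is a first order condition, so we can take $u'\in M$. Then $c(u')<c(u)$ and $\mathcal B(u')\subsetneq\mathcal B(u)$, a contradiction.
\end{proof}

\begin{coro}\label{additive-p}
If $K$ has characteristic $p$, every $p$-cover of a ball $B$ of $\Ga$ is definably isomorphic to a basic group.
\end{coro}
\begin{proof}
For $u\in K$, let $\chi_u$ be given by $y^p-y=uz$. The map $y\mapsto y^p-y$ is bijective on $\Mval$. So for $v(u)\geq-c$, the restriction of $\chi_u$ to $A_c$ is the pullback of $\langle1\rangle$ by $z\mapsto\overline{uz}$. Lemma \ref{approximation} applies with $\eta(c)=-c$, and shows that every character is some $\chi_u$. Each $B^X$ is therefore a connected subgroup of a one-dimensional algebraic group. Apply Proposition \ref{embedding}.
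\end{proof}

\subsection{Logarithmic characters}\label{logsec}
Now let $B$ be $A_r$ or $A_r^-$ with $r>0$. If $A=\Ga$, assume that $K$ has characteristic $0$, and rescale so that $r=v(p)$.

A \emph{Kummer character} of $B$ is the restriction of the pushout of
\[0\to A[q]\to A\xrightarrow{\ q\ }A\to0\]
along a homomorphism $A[q]\to\Z/q$, where $q$ is a power of $p$.

Let $\sum_{m\geq1}w_mZ^{m-1}dZ$ be the invariant differential of the formal group, with $w_1=1$. The $w_m$ are integer polynomials in the coefficients of the equation of $A$. The formal logarithm $\ell(Z)=\sum w_mZ^m/m$ satisfies $\ell(F(Z,Z'))=\ell(Z)+\ell(Z')$ as a universal identity with rational coefficients, see \cite[Sections IV.4 and IV.5]{Sil}. We write $\ell_n$ for its truncation to degree at most $n$. We define \emph{logarithmic characters} $\chi_u$ in two cases.

\medskip
\noindent\emph{Case 1: $v(p)\in O(r)$.} Here $K$ has characteristic $0$. Put $e=v(p)/(p-1)$. Suppose $v(u)+r\geq-n_0v(p)$ for some integer $n_0$. For $P\in B$ put
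\[\lambda_u(P)=\sum_{m\geq1}\frac{w_m}{m}\,u\,z(P)^m\ \in K/B_e^-.\]
Since $v(m)\leq\lfloor\log_pm\rfloor v(p)$, all terms beyond a fixed index vanish. By \eqref{formal},
\[v\big(u\ell_n(z(P+P'))-u\ell_n(z(P))-u\ell_n(z(P'))\big)\geq nr-(n_0+\lfloor\log_pn\rfloor)v(p),\]
and this exceeds $e$ for large $n$. So $\lambda_u$ is a definable homomorphism. Its image lies in $B_{e-nv(p)}/B_e^-$ for some $n$.

In $\overline{\mathbb Q}_p$, the logarithm maps $U_{e/p^n}$ onto $B_{e-nv(p)}$ with kernel $\mu_{p^{n+1}}$, and maps $U_e^-$ bijectively onto $B_e^-$. Modulo $B_e^-$ it is a polynomial on $U_{e/p^n}$. Since $K\equiv\overline{\mathbb Q}_p$, we obtain definable exact sequences
\begin{equation}\label{logseq}
0\to\mu_{p^{n+1}}\to U_{e/p^n}/U_e^-\xrightarrow{\ \log\ }B_{e-nv(p)}/B_e^-\to0,
\end{equation}
compatible as $n$ grows. Fix an identification $\mu_{p^\infty}\cong\mathbb Q_p/\Z_p$. We define $\chi_u$ as the pullback of \eqref{logseq} along $\lambda_u$. It is additive in $u$. For $n=0$ the sequence is a nonzero Artin--Schreier class, since $\log(1+\varpi y)\equiv\varpi(y-y^p)$ when $\varpi^{p-1}=-p$.

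\medskip
\noindent\emph{Case 2: $v(p)\notin O(r)$.} This includes characteristic $p$. Let $R$ be the ring of elements with $v(x)\geq-nr$ for some integer $n$, and let $K'$ be its residue field. Then $K'$ is an algebraically closed valued field of characteristic $p$, with value group $O(r)$. Write $\Oval'$ and $\Mval'$ for the images of $\Oval$ and $\Mval$. With $W$ denoting Witt vectors, put
\[V=W(K')[1/p]\,\big/\,\big(pW(K')+W(\Mval')[1/p]\big).\]
The image $V_n$ of $p^{1-n}W(K')$ in $V$ is isomorphic to
\[W_n(K')/W_n(\Mval')=W_n(R)/W_n(\Mval).\]
It is thus a countable union of interpretable subgroups of $W_n(K)/W_n(\Mval)$, on which Frobenius is definable. The map $\wp=\mathrm{Frob}-1$ is surjective on $W_n(K')$ with kernel $\Z/p^n$. It is bijective on $W_n(\Mval')$, by Hensel's lemma. So we have compatible exact sequences
\begin{equation}\label{wittseq}
0\to\Z/p^n\to V_n\xrightarrow{\ \wp\ }V_n\to0.
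\end{equation}
Substitute the Teichm\"uller lifts of the coefficients of $A$ into $F$, $\ell$ and $w_m$, and call the results $\tilde F$, $\tilde\ell$ and $\tilde w_m\in W(\Oval')$. For $u\in R$ and $P\in B$ put
\[\lambda_u(P)=\sum_{m\geq1}\frac{\tilde w_m}{m}\,[u\,z(P)^m]\ \in V,\]
where the brackets denote Teichm\"uller lifts. The terms with $v(u)+mr>0$ vanish. So $\lambda_u$ takes values in some $V_n$. Its Witt coordinates are polynomials in $z(P)$, so it is definable.

\begin{lema}
In Case 2 the map $\lambda_u$ is a homomorphism.
\end{lema}
\begin{proof}
Fix $m$ with $v(u)+mr>0$, so that $\lambda_u(P)=[u]\tilde\ell_m([z(P)])$. Let $z,z',z''\in\Oval'$ be the images of $z(P)$, $z(P')$, $z(P+P')$. For $m'\geq m$, put $y=F_{m'}(z,z')$ and $\tilde y=\tilde F_{m'}([z],[z'])$. We verify in $V$ that
\[[u]\tilde\ell_m([z])+[u]\tilde\ell_m([z'])=[u]\tilde\ell_m(\tilde y)=[u]\tilde\ell_m([y])=[u]\tilde\ell_m([z'']).\]

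For the first equality, the difference is a $W(\Oval')[1/p]$-linear combination of elements $[uz^iz'^j]$ with $i+j>m$. These lie in $W(\Mval')$.

For the second, $\tilde y\equiv[y]$ modulo $p$. Hence $\tilde y^i\equiv[y]^i$ modulo $pi$ for every $i$, and the difference lies in $pW(K')$.

For the third, the Witt coordinates in $V_n$ of the difference are polynomials over $K'$ in $y$ and $z''$. These polynomials do not depend on $m'$ and are divisible by $y-z''$. By \eqref{formal}, $y-z''$ has valuation at least $(m'+1)r$. So for large $m'$ the coordinates lie in $\Mval'$.
\end{proof}

In Case 2 we define $\chi_u$ as the pullback of \eqref{wittseq} along $\lambda_u$. By compactness, the preimage of $\lambda_u(B)$ under $\wp$ lies in one interpretable subgroup of $V_n$. So the pullback is interpretable.

\begin{prop}\label{generators}
The group $B^\vee$ is generated by the Kummer characters and the logarithmic characters. In Case 1 every character is the sum of one of each.
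\end{prop}
\begin{proof}
Let $\pi:G\to B$ represent $\chi$, with kernel $\Z/q$.

\emph{Bounding the conductor.} The formula $\sigma(\pi g)=qg$ defines a homomorphism $\sigma:B\to G$ with $\pi\sigma=q$. It shows that $\chi|_{qB}$ is the pushout of $0\to B[q]\to B\to qB\to0$ along $\sigma:B[q]\to\Z/q$. Extend this last map to $A[q]$, which is possible because $\Z/q$ is injective as a module over itself. Subtracting the corresponding Kummer character, we may assume that $\chi$ vanishes on $qB$. By Lemma \ref{basic-properties}, $qB$ is a ball.

In Case 1, take $P$ with $v(z(P))=r+v(q)$. Since $z(qP)\equiv qz(P)$ modulo $z(P)^2$, we get $qB\supset A_{r+2v(q)}$.

In Case 2, the formal group of $\tilde A$ has height at most $2$. So the power series of multiplication by $q$ has a unit coefficient in some degree at most $q^2$. For $P$ generic in $A_{2r}$, \eqref{formal} then gives $v(z(qP))\leq2q^2r$. So $qB\supset A_{2q^2r}$.

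Thus, if $\chi\neq0$, its conductor $c_0$ satisfies $c_0\leq r+2v(q)$ in Case 1 and $c_0\leq2q^2r$ in Case 2.

\emph{Case 1.} For $c\geq r$, put $\rho(c)=\min_m(v(w_m/m)+mc)$ and $\eta(c)=e-\rho(c)$. Only a fixed finite set of indices $m$ matters, so $\eta$ is definable and strictly decreasing. Since $\rho(c_0)\leq c_0$, the characters $\chi_u$ with $v(u)\geq\eta(c_0)$ are defined, and they form a definable family.

Let $c\leq c_0$ with $A_c\subset B$. For $v(u)\geq\eta(c)$, the map $\lambda_u$ induces a homomorphism $A_c/A_c^-\to B_e/B_e^-$. If $v(u_0)=\eta(c)$, the map induced by $\lambda_{u_0}$ is a nonzero additive polynomial $h:k\to k$. For $a\in\Oval$, the map induced by $\lambda_{au_0}$ is $\bar ah$. So the restrictions $\chi_u|_{A_c}$ are the pullbacks by $h$ of all the classes $\langle\alpha\rangle$. By Lemma \ref{graded}, they make up $\gr_c$. By Lemma \ref{approximation}, $\chi=\chi_u$ for some $u$.

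\emph{Case 2.} Let $C=B\cap A^-_{c_0/2}$. If $v(u)\geq-c_0$ and $P\in C$, only the first term of $\lambda_u(P)$ survives. So $\lambda_u(P)$ is the class of $uz(P)$ in $V_1=R/\Mval$. The characters $\chi_u|_C$ therefore form a definable family which is additive in $u$. For $v(u)\geq-c$ and $A_c\subset C$, the restriction $\chi_u|_{A_c}$ is the pullback of $\langle1\rangle$ by $\overline{uz}$.

Lemma \ref{approximation}, with $\eta(c)=-c$, gives $u$ such that $\chi-\chi_u$ vanishes on $C$. So $\chi-\chi_u$ is zero or has conductor at most $c_0/2$. Conductors are at least $r$, and $c_0\leq2q^2r$. After finitely many repetitions we reach the zero character.
\end{proof}

\section{One-dimensional definable groups}\label{mainsec}
\subsection{Classification of one-dimensional definable groups}
\begin{prop}\label{main}
Let $K$ be a model of ACVF of any characteristic, and let $G$ be a one-dimensional group definable in $K$. Then $G$ has a smallest definable subgroup of finite index $G^0$. This subgroup is commutative, and is definably isomorphic to one of the following, where $E$ is an elliptic curve.
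\begin{enumerate}
\item $(K,+)$, $(\Oval,+)$ or $(\Mval,+)$.
\item $K^\times$, $\Oval^\times$, $1+\Mval$, or $U_r$ or $U_r^-$ with $r>0$.
\item $E_0$, $E_0^-$, or $E_r$ or $E_r^-$ with $r>0$.
\item $H_A(b)$, where $A=\Gm$ or $A=E$ with $v(j(E))<0$.
\item In residue characteristic $p>0$ only, a cover $B^X$. Here $B$ is one of $U_r$, $U_r^-$, $E_r$, $E_r^-$ with $r>0$ or, if $K$ has characteristic $0$, one of $\Oval$, $\Mval$. The group $X$ is generated by finitely many characters, each a finite sum of the Kummer and logarithmic characters of Section \ref{logsec}.
\end{enumerate}
All these groups are connected and one-dimensional. In every positive residue characteristic, equal or mixed, item (5) contains groups which are not isomorphic to any group in (1)--(4).
\end{prop}
\begin{proof}
Items (1)--(4) are the basic groups. Apply Propositions \ref{quasi} and \ref{algebraization}. The group $H$ is one-dimensional, hence commutative, so $G_1$ is commutative. Let $L_0$ be the kernel of $T\to H$. By Proposition \ref{embedding}, $G_1/L_0$ has a basic subgroup $B$ of finite index.

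A definable subgroup of finite index in the preimage of $B$ maps onto $B$, so its index is at most $|L_0|$. Hence $G^0$ exists, and there is a definable surjection $\pi:G^0\to B$ with finite kernel $L$. Put $m=|L|$, and define $\sigma:B\to G^0$ by $\sigma(\pi g)=mg$.

Suppose $B$ is $m$-divisible with finite $m$-torsion. Then $\sigma$ has finite kernel. Its image has finite index, so it is onto. By Corollary \ref{quotient}, $G^0$ is basic. (This is the argument which removes the finite kernel in residue characteristic $0$ in \cite{AHi}.) By Lemma \ref{basic-properties}, this settles residue characteristic $0$, all basic groups $B$ which are not balls, and $B=A_0^-$ for $A\neq\Ga$. It also settles $B=K$ in characteristic $0$.

In the remaining cases $B$ is a ball and $k$ has characteristic $p$. Let $L_p$ be the $p$-part of $L$, and put $m'=[L:L_p]$. Multiplication by $m'$ is bijective on $B$. Composing its inverse with the map $\sigma$ attached to $G^0/L_p\to B$ gives a definable splitting of that extension. By connectedness, $L=L_p$. So $G^0\cong B^X$ for a finite $X\leq B^\vee$. If $A=\Ga$ and $K$ has characteristic $p$, apply Corollary \ref{additive-p}. Otherwise apply Proposition \ref{generators}.

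For the last assertion, take $B=U_r$ and the fibre product
\[G'=\{(P,y)\in B\times k\mid y^{p^4}-y=\bar P\},\]
where $\bar P$ is the image of $P$ in $U_r/U_r^-\cong k$. This is an extension of $(k,+)$ by $U_r^-$, so it is connected, and it is a $p$-cover of $B$. It contains $(\Z/p)^4$ and does not have exponent $p$. A basic group either has exponent $p$ or has at most $p^3$ elements killed by $p$. So $G'$ is not isomorphic to a basic group, even abstractly.
\end{proof}

\subsection{Definable isomorphisms between covers of balls}
Suppose $k$ has characteristic $p>0$. The case of trivial $X$ and $X'$ in the next proposition compares the balls themselves.

\begin{prop}\label{iso}
Let $B\leq A$ and $B'\leq A'$ be balls, and let $X\leq B^\vee$ and $X'\leq B'^\vee$ be finite subgroups. Then $B^X$ and $B'^{X'}$ are definably isomorphic if and only if there are isogenies $f:A\to A''$ and $f':A'\to A''$ such that $f(B)=f'(B')$ and
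\[(f^*)^{-1}(X)=(f'^*)^{-1}(X')\]
in the character group of this common image.
\end{prop}
\begin{proof}
Balls have no torsion of order prime to $p$. So for an isogeny $f$, the composition $B^X\to B\to f(B)$ is a $p$-cover. It corresponds to the subgroup $(f^*)^{-1}(X)$. The stated condition therefore says that $B^X$ and $B'^{X'}$ are isomorphic as covers of a common group, and so it is sufficient.

Conversely, identify $B^X$ and $B'^{X'}$ with one group $G$, with projections $\pi$ and $\pi'$. The Zariski closure of $(\pi,\pi')(G)$ is a connected one-dimensional subgroup $Z\leq A\times A'$ which maps onto both factors. Put $A''=(A\times A')/Z$, and let $f(P)$ and $f'(P')$ be the classes of $(P,0)$ and $(0,-P')$. These maps are isogenies and $f\pi=f'\pi'$, which gives the condition.
\end{proof}

\begin{coro}
Suppose $K$ has mixed characteristic. Then
\[\Oval^\vee\cong\Oval[1/p]/\Mval\qquad\text{and}\qquad\Mval^\vee\cong\Oval[1/p]/\Oval.\]
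For $B=\Oval$ or $B=\Mval$, the groups $B^X$ and $B^{X'}$ are definably isomorphic if and only if $X'=aX$ for some $a\in\Oval^\times$. No cover of $\Oval$ is definably isomorphic to a cover of $\Mval$.
\end{coro}
\begin{proof}
Here $\lambda_u$ is multiplication by $u$, and all Kummer characters vanish. By Proposition \ref{generators}, $u\mapsto\chi_u$ maps $\Oval[1/p]$ onto $B^\vee$. If $uB\subset B_e^-$, then $\chi_u=0$. Otherwise $B$ contains $B_{e-v(u)}$, on which $\chi_u$ is a nonzero Artin--Schreier class. Rescaling $u$ gives the two isomorphisms. The isogenies of $\Ga$ are multiplications by scalars, so the remaining assertions follow from Proposition \ref{iso}.
\end{proof}

\end{document}
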